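# Multicolor Ramsey Numbers of Paths and Optimal Resolvable Coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $r$-color Ramsey number of the path with $k$ edges, for every $k\ge4$ and all sufficiently large $r$. It equals $(k-1)r+2-\delta$, where $\delta$ depends only on $k$ and on $r$ modulo $k$. The number $\delta$ is the smaller of $\lfloor k/2\rfloor$ and the threshold of an explicit bin packing linear program. For large $r$, the same threshold gives the largest order of a resolvable covering with $r$ parallel classes and blocks of size at most $k$. Both upper bounds hold for every $r$.

## 1 Introduction

Let $P_n$ be the path on $n$ vertices. The Ramsey number $R_r(P_n)$ is the least $N$ such that every $r$-coloring of the edges of $K_N$ contains a monochromatic $P_n$. Gerencsér and Gyárfás [9] determined $R_2(P_n)$ in 1967, and Gyárfás et al. [11] determined $R_3(P_n)$ for large $n$. For fixed $r\ge4$, Knierim and Su [15] proved that $R_r(P_n)\le(r-\frac12+o(1))n$.

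When the path is fixed and $r$ grows, the problem is tied to design theory. The Erdős–Gallai theorem [6] gives $R_r(P_{k+1})\le(k-1)r+2$. Resolvable block designs [18] show that equality holds for large $r\equiv1 \pmod k$, an idea that goes back to Erdős and Graham [7]. To our knowledge, values for all residues of $r$ are known only for $k\le4$. The case $k=2$ amounts to the chromatic index of complete graphs. The case $k=3$ is due to Irving [12], Lindström [16] and Bierbrauer [1], and the case $k=4$ to Liu, Mohar and Shi [17].

In this paper, we determine $R_r(P_{k+1})$ for all $k\ge 4$ and all large $r$. We also solve, for large $r$, the corresponding problem in which all monochromatic components on more than $k$ vertices are forbidden. That problem was studied by Bierbrauer and Brandis [2] and by Bierbrauer and Gyárfás [3], and is equivalent to one on resolvable coverings.

The upper bounds in [17] rest on the Turán numbers of paths, found by Faudree and Schelp [8]. For longer paths, counting edges is not enough. We instead prove an inequality for the degrees of a graph without $P_{k+1}$ and sum it over the colors. Knierim and Su [15] used an accounting of this kind, in an asymptotic setting, for connected matchings. Our inequality concerns paths themselves and has no error term. For the lower bounds, we build configurations of bounded size and complete them with a decomposition theorem of Keevash [13, 14].

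Section 2 states the main theorem, and Section 3 proves the upper bounds. Section 4 describes the strategy for the lower bounds. Sections 5 and 6 contain the recursive and direct constructions, which are combined in Section 7.

## 2 Preliminaries

### 2.1 Notations

Write $[m]=\{1,\dots,m\}$. A graph $H$ has $|H|$ vertices and $e(H)$ edges, and $e(A,B)$ counts the edges between disjoint sets $A$ and $B$. Throughout, $k\ge4$ and
$$h=\lfloor (k-1)/2\rfloor,\qquad g=\lfloor k/2\rfloor-1,\qquad N(r,d)=(k-1)r+1-d .$$
Thus $g+h=k-2$. We let $a\in\{0,\dots,k-1\}$ be the residue of $r-1$ modulo $k$, so that
$$N(r,d)\equiv-(a+d)\pmod k .$$

We need three classical facts.

**Theorem 2.1.**

1. (Erdős and Gallai [6]) If $\ell\ge2$ and $G$ has no cycle longer than $\ell$, then $2e(G)\le\ell(|G|-1)$.
2. (Dirac [5]) A connected graph $G$ of minimum degree $t$ has a path on $\min\{2t+1,|G|\}$ vertices.
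3. (Bondy and Chvátal [4]) Let $u,v$ be nonadjacent vertices of $G$ with $\deg u+\deg v\ge|G|+1$. If $G+uv$ has a Hamilton path from $x$ to $y$, then so does $G$.

Part (3) is the usual closure lemma for Hamilton cycles, applied after adding a vertex adjacent only to $x$ and $y$.

### 2.2 Path-Free and Bounded Colorings

An edge coloring is *path-free* if it has no monochromatic $P_{k+1}$. It is *bounded* if every monochromatic component has at most $k$ vertices. Bounded colorings are path-free.

Let $f(k,r)$ be the largest $N$ for which $K_N$ has a bounded $r$-coloring. Equivalently, $f(k,r)$ is the largest size of a set that has $r$ partitions into blocks of size at most $k$, with every pair of points in some block. This is the resolvable covering problem mentioned above.

**Definition 2.2.** Let $a\ge1$ and $1\le d<k-a$. Put
$$X=\Big\{\mathbf x\in\mathbb Z_{\ge0}^d:\sum_j jx_j=d+a\Big\},\qquad Y=\Big\{\mathbf y\in\mathbb Z_{\ge0}^d:\sum_j jy_j\le d\Big\}.$$
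Let $\rho(k,a,d)$ be the minimum of $\sum_{\mathbf y\in Y}\beta_{\mathbf y}$ over nonnegative reals $\alpha_{\mathbf x},\beta_{\mathbf y}$ satisfying
$$\sum_{\mathbf x\in X}\alpha_{\mathbf x}=1,\qquad \sum_{\mathbf y\in Y}\beta_{\mathbf y}y_j=(k-j)\sum_{\mathbf x\in X}\alpha_{\mathbf x}x_j\quad(j\in[d]).\tag{1}$$
For $a\ge1$, let $D(k,a)$ be the least $d$ with $1\le d<k-a$ and $\rho(k,a,d)<k-1$. If there is no such $d$, let $D(k,a)=k-a$. Finally, put $D(k,0)=0$ and
$$\delta(k,a)=\min\{D(k,a),\lfloor k/2\rfloor\}.$$

In words, we partition $d+a$ into parts of size at most $d$. A part $j$ produces $k-j$ items of size $j$, and the items are packed into bins of capacity $d$. Both steps may be done fractionally, as in the linear program of Gilmore and Gomory [10]. Then $\rho$ is the least number of bins needed.

**Theorem 2.3.** Let $k\ge4$, $r\ge1$ and $a=(r-1)\bmod k$. Then

1. $f(k,r)\le(k-1)r+1-D(k,a)$;
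2. $R_r(P_{k+1})\le(k-1)r+2-\delta(k,a)$.

There is an $r_0(k)$ such that equality holds in both whenever $r\ge r_0(k)$.

For example, if $k\ge8$ and $r\equiv2\pmod k$ is large, then
$$R_r(P_{k+1})=(k-1)r+2-\Big\lceil \tfrac12+\sqrt{k+\tfrac14}\,\Big\rceil .$$
This formula and the values in Table 1 are derived in Section 7.2. The first row of the table agrees with [17].

**Table 1.** Values of $\delta(k,a)$. Entries with $a\ge1$ equal $\min\{\lfloor k/2\rfloor,k-a\}$, except those in bold.

| Path | $k$ | $\delta(k,a)$ for $a=0,1,\dots,k-1$ |
|---|---|---|
| $P_5$ | 4 | 0, 2, 2, 1 |
| $P_6$ | 5 | 0, 2, 2, 2, 1 |
| $P_7$ | 6 | 0, 3, 3, 3, 2, 1 |
| $P_8$ | 7 | 0, 3, 3, 3, 3, 2, 1 |
| $P_9$ | 8 | 0, 4, 4, 4, 4, 3, 2, 1 |
| $P_{10}$ | 9 | 0, 4, 4, 4, 4, 4, 3, 2, 1 |
| $P_{11}$ | 10 | 0, **4**, 5, 5, 5, 5, 4, 3, 2, 1 |
| $P_{17}$ | 16 | 0, **5**, **6**, **7**, 8, 8, 8, 8, 8, 7, 6, 5, 4, 3, 2, 1 |

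## 3 Upper Bounds

### 3.1 A Degree Inequality for Graphs without Long Paths

Define
$$\varphi(x)=\begin{cases}k-1-x,&0\le x\le h,\\ 0,&h<x<k,\\ h+1-x,&x\ge k.\end{cases}$$
Since $g+h=k-2$, we have
$$\varphi(x)\ge h+1-x\ \text{ for all }x,\qquad \varphi(x)=h+1-x+g\ \text{ for }x\le h,\tag{2}$$
$$\varphi(x)\le k-1-x\ \text{ for all }x,\qquad \varphi(x)=k-1-x-g\ \text{ for }x\ge k.\tag{3}$$

In this subsection, $G$ is a connected graph without $P_{k+1}$, and $P=v_1\cdots v_p$ is a longest path in $G$. Thus $p\le k$. An *attachment* of a subgraph $H$ of $G-V(P)$ is a vertex of $P$ with a neighbor in $H$.

**Lemma 3.1.** Let $H$ be a connected induced subgraph of $G-V(P)$ with $j\ge1$ attachments. Then $j\le h$ and
$$2e(H)+2e(H,P)\le(h+1)|H|+2(j-1).$$

*Proof.* Let $x_1,\dots,x_j$ be the attachments in their order on $P$. Deleting them leaves segments of $P$ with $t_0,\dots,t_j$ vertices. Since $P$ is longest, the following hold for paths in $H$.

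- A path starting at a neighbor of $x_1$ has at most $t_0$ vertices.
- A path starting at a neighbor of $x_j$ has at most $t_j$ vertices.
- A path from a neighbor of $x_i$ to a neighbor of $x_{i+1}$ has at most $t_i$ vertices.

In particular, every $t_i\ge1$. Hence $2j+1\le k$ and $j\le h$.

Put $w_i=2$ if $x_i$ has at least three neighbors in $H$, and $w_i=1$ otherwise. We claim that $t_i+1\ge w_i+w_{i+1}$ for $0<i<j$. Let $A$ and $B$ be the neighborhoods of $x_i$ and $x_{i+1}$ in $H$. If either has at least three vertices, then there are distinct $u\in A$ and $v\in B$, so $t_i\ge2$.

Suppose both have at least three vertices. If some distinct $u\in A$ and $v\in B$ are nonadjacent, then $t_i\ge3$. Otherwise there is a path on three vertices from $A$ to $B$ with its middle vertex in $A\cap B$, or, if $A\cap B=\emptyset$, a path on four vertices alternating between $A$ and $B$. Again $t_i\ge3$, which proves the claim.

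It follows that
$$k-1\ge t_0+t_j+\sum_{0<i<j}(t_i+1)\ge(t_0-w_1)+(t_j-w_j)+2\sum_{i=1}^jw_i .$$
Reversing $P$ if necessary, assume $t_0-w_1\le t_j-w_j$. Then $t_0+\sum_{i\ge2}w_i\le h$.

The graph induced by $V(H)\cup\{x_1\}$ is connected, so a cycle of length $\ell$ in it yields a path from $x_1$ on at least $\ell$ vertices. Hence $\ell\le t_0+1$, and Theorem 2.1(1) gives
$$2e(H)+2e(x_1,H)\le(t_0+1)|H|.$$
For $i\ge2$, the definition of $w_i$ gives $2e(x_i,H)\le w_i|H|+2$. Adding these inequalities proves the lemma. ∎

**Lemma 3.2.** Let $H$ be a component of $G-V(P)$ with $j$ attachments. Then
$$\sum_{v\in V(H)}\varphi(\deg_G v)-e(H,P)\ \ge\ k-1-2j\ \ge\ 0 .$$

*Proof.* We have $1\le j\le h$. This gives the second inequality, and it gives equality in the first when $|H|=1$.

Suppose $|H|\ge2$, and let $\lambda$ be the number of vertices of $H$ with degree at most $h$ in $G$. By (2), the left side is at least
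$$(h+1)|H|-2e(H)-2e(H,P)+g\lambda.\tag{4}$$
Among the paths in $H$ whose first vertex has a neighbor on $P$, take a longest one, $Q=q_1\cdots q_t$. Then $t\ge2$, and all neighbors of $q_t$ lie on $Q$ or $P$.

Suppose an end of $Q$ has $b\ge1$ neighbors on $P$. No two of them are consecutive, at least $t$ vertices of $P$ precede the first, and at least $t$ follow the last. Hence $2t+2b-1\le k$, that is, $t-1+b\le h$. Apply this to $q_t$ if it has a neighbor on $P$, and to $q_1$ otherwise. In both cases we get $\deg q_t\le h$.

If $\deg q_t\ge2$, then $q_t$ has a neighbor on $P$ or a neighbor $q_i$ with $i\le t-2$. Reversing $Q$, or the part of $Q$ after $q_i$, gives another valid choice of $Q$ with a different last vertex. So $\lambda\ge2$. By Lemma 3.1, the quantity (4) is at least $2g-2(j-1)\ge k-1-2j$.

If $\deg q_t=1$, then $H-q_t$ is connected and has the same attachments as $H$. Applying Lemma 3.1 to $H-q_t$ and using $\lambda\ge1$, we find that (4) is at least $(h-1)-2(j-1)+g=k-1-2j$. ∎

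**Proposition 3.3.** If $G$ has a vertex of degree at least $k$, then $\sum_{v\in V(G)}\varphi(\deg v)>0$.

*Proof.* Since $|G|>k$, the graph $G-V(P)$ is nonempty. Below, $H$ always denotes one of its components, and $j_H$ is the number of attachments of $H$.

For $v$ on $P$, let $\deg_Pv$ be the number of neighbors of $v$ in $V(P)$. Call $v$ *dense* if $\deg_Pv\ge h+1$, and *sparse* otherwise. Call $v$ *attached* if it has a neighbor outside $P$. The ends $v_1$ and $v_p$ are not attached.

Let $\Gamma_0$ be the graph induced by $V(P)$, together with a new vertex $\infty$ adjacent to all of $V(P)$. Obtain $\Gamma$ from $\Gamma_0$ by joining all pairs of dense vertices. Let $S_H$ consist of $\infty$ and the attachments of $H$.

*Claim.* Fix an oriented Hamilton cycle of $\Gamma$, and let $S_H^+$ be the set of successors of the vertices of $S_H$. Then $S_H^+\subseteq V(P)$, and $S_H^+$ contains at most one dense vertex. Every $v\in S_H^+$ satisfies $\deg_Pv-h-1\le g-j_H$.

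To prove the claim, note that $\Gamma_0$ has no Hamilton path with both ends in $S_H$. If $\infty$ were an end, we could delete it and extend the other end into $H$. Otherwise we could close the path into a cycle through $H$ and delete $\infty$. Either way, $G$ would have a path longer than $P$.

Two dense vertices have degree sum at least $2h+4\ge p+2$ in $\Gamma_0$. By repeated use of Theorem 2.1(3), $\Gamma$ has no such Hamilton path either. So no two vertices of $S_H$ are consecutive on the cycle, and $\infty\notin S_H^+$. An edge between the successors of $x,y\in S_H$ would also give a Hamilton path from $x$ to $y$. Hence $S_H^+$ is an independent set of size $j_H+1$ in $\Gamma$. It therefore contains at most one dense vertex, and its members satisfy $\deg_Pv\le k-1-j_H$. This proves the claim.

We now split $\sum_v\varphi(\deg v)$ into charges. Each $H$ receives the left side of Lemma 3.2. Each $v$ on $P$ receives $\varphi(\deg v)$ plus its number of neighbors outside $P$. By (2), the charge of $v$ is at least $h+1-\deg_Pv$. More precisely:

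- every $H$ has charge at least $\max\{0,2(g-j_H)\}$;
- every sparse vertex has charge at least $1$, and at least $g+1$ if it is not attached;
- every dense vertex that is not attached has charge $0$.

Call a dense attached vertex $x$ a *debtor*, with *debt* $\deg_Px-h-1\le g$. Paying this debt makes the charge of $x$ nonnegative. Let $C$ be the cycle $\infty v_1\cdots v_p\infty$, and let $x^+\in V(P)$ be the successor of $x$ on $C$. There are three kinds of debtors.

(a) *The vertex $x^+$ is attached.* Choose $H$ with $x^+\in S_H$, and let $H$ pay. By the claim applied to the reverse of $C$, each $H$ pays at most one such debt, and this debt is at most $g-j_H$.

(b) *The vertex $x^+$ is sparse and not attached.* Let $x^+$ pay.

(c) *The vertex $x^+$ is dense and not attached.* Choose $H(x)$ with $x\in S_{H(x)}$. By the claim, distinct debtors of this kind have distinct components $H(x)$. If such debtors exist, let $z$ be one for which $j_{H(z)}$ is largest.

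The vertices $v_1$ and $z^+$ are distinct members of $S_{H(z)}^+$, so $v_1$ is sparse. It is not attached and pays nothing in (b). Let $v_1$ pay the debt of $z$.

For any other debtor $x$ of kind (c), the vertices $z,z^+,x,x^+$ are distinct and dense. Replace the edges $zz^+$ and $xx^+$ of $C$ by $zx$ and $z^+x^+$. This gives a Hamilton cycle of $\Gamma$, which we orient so that $x$ follows $z$. By the claim, the debt of $x$ is at most $g-j_{H(z)}\le g-j_{H(x)}$. Let $H(x)$ pay it.

Each $H$ pays at most two debts, each at most $g-j_H$. Each sparse unattached vertex pays at most one. So all charges end nonnegative, and those of sparse vertices end positive. A sparse vertex exists by the claim, since $|S_H^+|\ge2$. ∎

### 3.2 From Path-Free to Bounded Colorings

**Theorem 3.4.** Every path-free $r$-coloring of a graph with minimum degree at least $(k-1)r-g$ is bounded.

*Proof.* Let $\deg_iv$ be the degree of $v$ in color $i$. For every $v$,
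$$\sum_{i=1}^r(k-1-\deg_iv)\le g.\tag{5}$$
If $\deg_iv\ge k$ for some $i$, then (3) and (5) give $\sum_i\varphi(\deg_iv)\le0$. Otherwise all terms in (5) are nonnegative. Then $h+1\le\deg_iv\le k-1$ for every $i$, and $\sum_i\varphi(\deg_iv)=0$. Hence $\sum_v\sum_i\varphi(\deg_iv)\le0$.

Now group this sum by monochromatic components. A component of maximum degree less than $k$ contributes a nonnegative amount. By Proposition 3.3, any other component contributes a positive amount. So all components are of the first kind, and $h+1\le\deg_iv\le k-1$ for all $v$ and $i$. Since $2(h+1)+1\ge k+1$, Theorem 2.1(2) shows that every component has at most $k$ vertices. ∎

### 3.3 The Bin Packing Bound

**Proposition 3.5.** If $K_{N(r,d)}$ has a bounded $r$-coloring, then $d\ge D(k,a)$.

*Proof.* Write $N=N(r,d)$. A monochromatic component on $k-j$ vertices, possibly a single vertex, has *deficiency* $j$. Every vertex has degree $(k-1)r-d$, so the deficiencies of its $r$ components sum to at most $d$. In particular $d\ge0$, and $d=0$ forces $k\mid N$ and $a=0$. We may therefore assume that $a\ge1$ and $1\le d<k-a$. It remains to show that $\rho(k,a,d)<k-1$.

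Regard the vertices as bins of capacity $d$. A component of deficiency $j\ge1$ puts one item of size $j$ in each of its $k-j$ vertices.

Consider one color, with positive deficiencies $j_1\le j_2\le\cdots$. Their sum is congruent to $-N\equiv d+a$ modulo $k$, so it is at least $d+a$. Take $t$ largest such that $u=d+a-(j_1+\dots+j_t)\ge0$.

If $u=0$, discard the items of all components after the $t$-th. If $u>0$, such components exist, and all their items are larger than $u$. The number of these items is $\sum_{i>t}(k-j_i)$, which is positive and congruent to $-u$ modulo $k$. So there are at least $k-u$ of them. Shrink $k-u$ of them to size $u$ and discard the others.

After this is done for all colors, each color has exactly $(k-j)x_j$ items of size $j$, for some $\mathbf x\in X$. The content of each bin is described by some $\mathbf y\in Y$. Counting the colors and bins of each type and dividing by $r$ gives a solution of (1). Therefore
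$$\rho(k,a,d)\le N/r=k-1-(d-1)/r .$$
This excludes $d=1$, because $\rho(k,a,1)=(a+1)(k-1)$. Hence $d\ge2$ and $\rho(k,a,d)<k-1$. ∎

## 4 Proof Strategy for the Lower Bounds

In our colorings, almost every monochromatic component is a $K_k$. A bounded part of each color is exceptional and absorbs the residue of $N(r,d)$ modulo $k$. We build the exceptional parts first, by copying a fixed configuration.

### 4.1 Seeds

The *loss* of a vertex $v$ in a graph $F$ is $k-1-\deg_Fv$ if $v\in V(F)$, and $0$ otherwise. Losses may be negative. An isolated vertex of $F$ has loss $k-1$.

**Definition 4.1.** Let $1\le d\le k$. An *$(a,d)$-seed* is a list of edge-disjoint graphs $F_1,\dots,F_m$ such that

1. $|F_i|\equiv-(a+d)\pmod k$ for every $i$;
2. for every $t\in[m]$, the total loss of each vertex in $F_1,\dots,F_t$ is at most $d$;
3. $|V(F_1)\cup\dots\cup V(F_m)|<(k-1)m$.

### 4.2 A Decomposition Theorem

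**Theorem 4.2** (Keevash). Fix $k$ and $\Delta$. Let $G$ be a graph on $V\sqcup I$, where $I$ is independent, $|V|$ is sufficiently large, and $|V|/k\le|I|\le|V|$. Suppose that

1. every vertex has at most $\Delta$ non-neighbors in $V$, and every vertex of $V$ has at most $\Delta$ non-neighbors in $I$;
2. every vertex of $V$ has exactly $k-1$ times as many neighbors in $V$ as in $I$;
3. every vertex of $I$ has degree divisible by $k$.

Then the edges of $G$ can be partitioned into copies of $K_{k+1}$, each with exactly one vertex in $I$.

This is a special case of [14, Theorem 3.2], which is derived from [13, Theorem 7.8]. We take the graph $K_{k+1}$ with vertex partition $([k],\{k+1\})$. Condition (1) gives the density and typicality hypotheses. The divisibility hypotheses ask that the degree vectors of the vertices of $V$, of the vertices of $I$, and of the empty set be integer multiples of $(k-1,1)$, $(0,k)$ and $\big(\binom k2,k\big)$, respectively. The first two are conditions (2) and (3), and the third follows by summing them.

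## 5 Recursive Constructions

**Proposition 5.1** (Completion). Fix $k$ and $L$, and let $r$ be sufficiently large. Let $0\le d\le k$, and let $V$ be a set of $N=N(r,d)$ vertices. Let $F_1,\dots,F_r$ be edge-disjoint graphs on subsets of $V$, and let $s(v)$ be $d$ minus the total loss of $v$ in these graphs. Suppose that

1. $|F_i|\le L$ and $|F_i|\equiv N\pmod k$ for every $i$;
2. every vertex lies in at most $L$ of the graphs;
3. $0\le 2s(v)\le\sum_{u\in V}s(u)$ for every $v$.

Then the complete graph on $V$ has an $r$-coloring in which color $i$ is a vertex-disjoint union of $F_i$ and graphs on $k$ vertices.

*Proof.* We first enlarge the graphs until $s$ vanishes. Since $d=(k-1)r-(N-1)$, the number
$$\sigma=\sum_vs(v)=(k-1)\sum_i(N-|F_i|)-N(N-1)+2\sum_ie(F_i)$$
is even. Form a list in which each vertex $v$ occurs $s(v)$ times consecutively, and pair entry $t$ with entry $t+\sigma/2$ for $t\le\sigma/2$. By (3), every pair consists of distinct vertices. Also $s(v)\le B:=k+L^2$, so there are at most $BN/2$ pairs.

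Process the pairs $\{u,v\}$ one at a time. Choose a color $i$ with $u,v\notin V(F_i)$, and choose $k-2$ further vertices outside $F_i$, called *fillers*. Add these $k$ vertices to $F_i$, together with all edges among them except $uv$. We require that the new edges are so far unused, that no color is chosen more than $kB$ times, and that no vertex is a filler more than $kB$ times.

Such choices are always possible. At any stage, at most $N/(2k)\le r/2$ colors and at most $N/2$ vertices have reached their limit. The order of each $F_i$ and the number of graphs containing any vertex stay bounded in terms of $k$ and $L$. So the other requirements exclude only boundedly many colors, and boundedly many candidates for each successive filler.

Each step lowers $s(u)$ and $s(v)$ by one. It changes no other value of $s$, and it preserves $|F_i|$ modulo $k$. At the end, $s=0$.

Now form a graph $G$ on $V\sqcup[r]$. Its edges are the unused pairs in $V$ and the pairs $vi$ with $v\notin V(F_i)$. If $v$ lies in $c$ of the graphs, then $s(v)=0$ means that it meets $(k-1)c-d$ used edges. So $v$ has $(k-1)(r-c)$ neighbors in $V$ and $r-c$ neighbors in $[r]$. The degree $N-|F_i|$ of $i$ is divisible by $k$.

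Thus Theorem 4.2 applies. The copies of $K_{k+1}$ through $i$ partition $V\setminus V(F_i)$ into copies of $K_k$. Give color $i$ to these copies and to $F_i$. ∎

**Corollary 5.2** (Seed Construction). Fix an $(a,d)$-seed. For all large $r\equiv a+1\pmod k$, there is an $r$-coloring of $K_{N(r,d)}$ in which every color is a vertex-disjoint union of a copy of a member of the seed and graphs on $k$ vertices.

*Proof.* Let the seed have $m$ members, and take $\lceil r/m\rceil$ vertex-disjoint copies of it. By Definition 4.1(3), they occupy at most $(k-1)r-r/m+O(1)$ vertices. So they fit in a set of $N(r,d)$ vertices, and the number of vertices left over tends to infinity with $r$.

List the graphs copy by copy, and keep the first $r$. Conditions (1) and (2) of Proposition 5.1 hold with $L$ depending only on the seed. The function $s$ is bounded, is nonnegative by Definition 4.1(2), and equals $d\ge1$ on every vertex left over. Hence condition (3) holds for large $r$. ∎

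## 6 Direct Constructions

### 6.1 Seeds from Bin Packings

**Proposition 6.1.** If $\rho(k,a,d)<k-1$, then there is an $(a,d)$-seed whose members are vertex-disjoint unions of cliques on fewer than $k$ vertices.

*Proof.* Take a rational optimal solution of (1) and clear denominators. This gives $m$ vectors $\mathbf x\in X$ and fewer than $(k-1)m$ vectors $\mathbf y\in Y$, with repetitions allowed. For each $j$, the sum of the entries $y_j$ is $k-j$ times the sum of the entries $x_j$.

Build a bipartite multigraph $\Lambda$ as follows. For each $\mathbf x$, take a *class node*, and join it to $x_j$ new *block nodes* of type $j$ for every $j$. For each $\mathbf y$, take a *point node*. Join block nodes to point nodes so that a block node of type $j$ gets $k-j$ such edges, and the point node $\mathbf y$ gets $y_j$ edges to block nodes of type $j$. The equalities above make this possible.

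We remove short cycles by a standard covering construction. Let $A=\mathbb Z_3^{E(\Lambda)}$. The cover has node set $V(\Lambda)\times A$. For each edge $\varepsilon=bv$, with $b$ a block node, and each $\gamma\in A$, join $(b,\gamma)$ to $(v,\gamma+\mathbf 1_\varepsilon)$. Every node keeps its numbers of edges of each kind, and all node counts are multiplied by $|A|$.

A cycle of length two or four in the cover would project to a closed walk that never immediately retraces an edge. Since $\Lambda$ is bipartite, each edge of this walk is traversed once, or twice in the same direction. The total change in $\gamma$ is then nonzero, a contradiction.

Identify each block node of the cover with its set of adjacent point nodes. Then a block of type $j$ has $k-j$ points, two blocks share at most one point, and blocks of the same class are disjoint. For each class node, take the union of the cliques on its blocks.

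These graphs are edge-disjoint, and each has order $\sum_j(k-j)x_j\equiv-(a+d)\pmod k$. All losses are nonnegative, and a point of type $\mathbf y$ has total loss $\sum_jjy_j\le d$. Finally, the ratio of points to classes is still less than $k-1$. ∎

### 6.2 Seeds with a Large Component

The next seed uses a few vertices of high degree in one color to pay for isolated vertices in other colors.

**Proposition 6.2.** For $1\le a\le h$, there is an $(a,\lfloor k/2\rfloor)$-seed none of whose members contains $P_{k+1}$.

*Proof.* Put $d=\lfloor k/2\rfloor=k-1-h$. Take sets $Z'\subseteq Z\subset U$ with
$$|Z'|=h+1-a,\qquad|Z|=h,\qquad|U|=(k-1)a+h+1 .$$
Let $F_1$ be the graph on $U$ whose edges are all pairs meeting $Z$. Its paths have at most $2h+1\le k$ vertices. Let each of $F_2,\dots,F_{a+1}$ be the edgeless graph on $Z'$.

All these graphs have order congruent to $h+1-a\equiv-(a+d)$ modulo $k$. A vertex of $U\setminus Z$ has loss $d$ in $F_1$ and no other loss. A vertex of $Z$ has loss $k-|U|=d-(k-1)a$ in $F_1$, and loss at most $k-1$ in each of the other $a$ graphs. Finally, $h+1<k-1$ because $k\ge4$, so $|U|<(k-1)(a+1)$. ∎

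## 7 Existence of Optimal Colorings

### 7.1 Proof of Theorem 2.3

Write $D=D(k,a)$ and $\delta=\delta(k,a)$.

Inequality (1) of the theorem is Proposition 3.5. For inequality (2), suppose $K_{N(r,\delta-1)}$ has a path-free $r$-coloring. Since $\delta-1\le g$, this coloring is bounded by Theorem 3.4. Since $\delta-1<D$, this contradicts Proposition 3.5. Hence $R_r(P_{k+1})\le N(r,\delta-1)=(k-1)r+2-\delta$.

Now let $r$ be large. If $a=0$ or $D=k-a$, then $k$ divides $N(r,D)$. Proposition 5.1, with every $F_i$ having no vertices, gives a bounded $r$-coloring of $K_{N(r,D)}$. In the remaining case $\rho(k,a,D)<k-1$, and such a coloring comes from Proposition 6.1 and Corollary 5.2. This proves equality in (1), and also in (2) when $\delta=D$.

If $\delta<D$, then $a\ge1$ and $\delta=\lfloor k/2\rfloor<k-a$, so $a\le h$. Proposition 6.2 and Corollary 5.2 give a path-free $r$-coloring of $K_{N(r,\delta)}$. So equality holds in (2) in this case too. ∎

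### 7.2 Evaluation of $D(k,a)$

**Lemma 7.1.** Let $a\ge1$ and $1\le d<k-a$.

1. If $\rho(k,a,d)<k-1$, then $d>a$ and $d(d-1)>a(k-a)$.
2. If $d(d-1)>a\,(k-\gcd(a,d))$, then $\rho(k,a,d)<k-1$.

*Proof.* (1) The total size of the items is at most $d\rho$. So some $\mathbf x\in X$ satisfies $\sum_jj(k-j)x_j<d(k-1)$, that is, $ak+d<\sum_jj^2x_j$. If $d\le a$, the last sum is at most $d(d+a)<ak$, which is impossible. If $d>a$, it is at most $d^2+a^2$ by convexity, and the assertion follows.

(2) Let $c=\gcd(a,d)$. Use one part $d$ and $a/c$ further parts $c$, and fill each bin with items of a single size. This gives $\rho\le k-d+a(k-c)/d<k-1$. ∎

**Corollary 7.2.** We have $D(k,1)=\big\lceil\frac12+\sqrt{k+1/4}\,\big\rceil$. If $2a\ge k-1$, then $D(k,a)=k-a$.

*Proof.* For $a=1$, both parts of Lemma 7.1 reduce to $d(d-1)\ge k$, and the least such $d$ is at most $k-1$. For $2a\ge k-1$, no integer $d$ satisfies $a<d<k-a$. ∎

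Lemma 7.1 determines every entry of Table 1 except the following one, which uses a mixture of two partitions.

**Example 7.3.** Let $(k,a,d)=(16,3,7)$. Give weight $2/3$ to the partition $7+3$ and weight $1/3$ to $7+1+1+1$. This produces $9$ items of size $7$, $26/3$ items of size $3$, and $15$ items of size $1$. Use $9$ bins holding a $7$, $13/3$ bins holding $3,3,1$, and $32/21$ bins holding seven $1$s. The total is $104/7<15$. Smaller values of $d$ are excluded by Lemma 7.1(1), so $D(16,3)=7$.

## 8 Conclusion

We have determined $R_r(P_{k+1})$ and $f(k,r)$ for every $k\ge4$ and all sufficiently large $r$. In this range, allowing components on more than $k$ vertices enlarges the optimal path-free colorings exactly when $D(k,a)>\lfloor k/2\rfloor$.

Our proof gives no useful bound on $r_0(k)$, since it relies on Theorem 4.2. Some restriction on $r$ is necessary, as $R_4(P_5)=11$ [17]. It would be interesting to find the order of growth of $r_0(k)$, and to decide whether $D(k,a)$ has a closed form for all $a$.
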